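\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ \ {\bf #1}\ }

\begin{document}

\title[Splitting, stability and henselian rationality]{The Galois group of an
immediate extension: splitting, stability and henselian rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a complete real valued field $K$ of positive characteristic and a maximal
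immediate extension we attach a pro-unipotent group scheme. We show that it is
split if and only if $K$ satisfies an approximation axiom for additive
polynomials, and that this forces $K$ to be defectless. For fields of finite
$p$-degree we prove a second Stability Theorem: splitness is inherited by
completed function fields without transcendence defect. We then eliminate
ramification in all immediate function fields of transcendence degree at most two
over such fields, without extending the ground field and without assuming that it
is perfect. Applications to the uniqueness of maximal immediate extensions and to
the model theory of valued fields follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorems}
Kuhlmann's elimination of ramification rests on two theorems. The Generalized
Stability Theorem \cite{K2} treats function fields without transcendence defect,
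over any defectless ground field. The Henselian Rationality Theorem \cite{K4}
treats immediate function fields, but only in transcendence degree one and over
tame or separably tame ground fields. The second theorem does not apply to the
fields produced by the first, which in general are far from tame. In this paper we
single out a class of ground fields which is preserved in the first situation and
over which the second theorem holds, even in transcendence degree two.

All fields have characteristic $p>0$. Valuations are real, possibly trivial, and
written as absolute values. For a normed vector space $V$ we put
\[
\gr V=\bigoplus_{r>0}\{\|v\|\le r\}/\{\|v\|<r\},
\]
and we call the class of $v\neq0$ in degree $\|v\|$ its {\bf leading form}. For a
valued field $K$, let $\ell_K$ be the quotient field of $\gr K$. We say that $K$
has {\bf finite $p$-degree} if $[\ell_K:\ell_K^p]<\infty$. An extension $L|K$ is
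{\bf immediate} if $\gr L=\gr K$. A complete field $K$ is {\bf defectless} if
$\gr L$ has rank $[L:K]$ over $\gr K$ for each finite extension $L$. Every valued
field has a maximal immediate extension, and this is spherically complete
\cite{Ka}. Henselization and completion are written $K^h$ and $\widehat K$.

Consider an additive polynomial over $K$ and its principal part,
\begin{equation}\label{eq:P}
P=\sum_{i=1}^n\sum_{j=0}^{e_i}c_{ij}Y_i^{p^j},\qquad
\Phi=\sum_{i=1}^n c_iY_i^{d_i},\qquad d_i=p^{e_i},\quad c_i=c_{ie_i}\ne0 .
\end{equation}
Given $\rho>0$, define $r_i$ by $|c_i|r_i^{d_i}=\rho$. We call $P$
{\bf anisotropic at level $\rho$} if
\[
|c_{ij}|\,r_i^{p^j}\le\rho\ \text{ for all }i,j,\qquad
|\Phi(y)|=\max_i|c_iy_i^{d_i}|\ \text{ for all }y\in K^n .
\]
A complete field $K$ will be called {\bf split} if, for all such $P,\rho$ and all
$a\in K$,
\begin{equation}\label{eq:A}
\inf_{y\in K^n}|a-P(y)|\le\rho\quad\Longrightarrow\quad
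|a-P(y)|\le\rho\ \text{ for some }y\in K^n .
\end{equation}
This is a special case of the optimal approximation property of \cite{K1,DK}.
Kuhlmann showed in \cite{K1} that an axiom of this kind is missing from the naive
axiom system for $\mathbb F_p((t))$. Spherically complete fields, complete tame
fields and complete extremal fields \cite{AK} are split, see
Section~\ref{sec:aniso}.

Take a complete field $K$ and a maximal immediate extension $S$. We shall see that
$\cA=\gr(S\otimes_KS)$ is a Hopf algebra over $\gr K$. We call
\[
\cG=\Spec(\ell_K\otimes_{\gr K}\cA)
\]
the {\bf Galois group} of $S|K$. It is a pro-unipotent group scheme over $\ell_K$.

\begin{theorem}[Splitting Theorem]\label{th:split}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is split.
\item[(b)] Every quotient of finite type of $\cG$ is a split unipotent group.
\item[(c)] For every spherically complete extension $H$ of $K$, the algebra
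$\ell_H\otimes_{\gr H}\gr(H\otimes_KS)$ is a directed union of polynomial rings in
finitely many variables over $\ell_H$.
\end{enumerate}
Every split field is defectless.
\end{theorem}

The {\bf transcendence defect} of a valued function field $F|K$ is the difference
$\trdeg F|K-\trdeg\ell_F|\ell_K$.

\begin{theorem}[Second Stability Theorem]\label{th:stab}
Let $K$ be split of finite $p$-degree and let $F|K$ be a valued function field
without transcendence defect. Then $\widehat F$ is split of finite $p$-degree.
\end{theorem}

\begin{theorem}[Henselian rationality]\label{th:hr}
Let $K$ be split of finite $p$-degree and let $F|K$ be an immediate function field
of transcendence degree $d\le2$. Then $F^h=K(x_1,\dots,x_d)^h$ for suitable
$x_1,\dots,x_d\in F$.
\end{theorem}

The two theorems can be combined: the ground field in Theorem~\ref{th:hr} may be
any of the fields $\widehat F$ of Theorem~\ref{th:stab}. The proofs of
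Theorems~\ref{th:split} and~\ref{th:stab} do not use \cite{K2}. For completed
fields, they reprove and strengthen the central equal characteristic case of that
paper, where the ground field is algebraically closed and the rank is one.

In transcendence degree one, henselian rationality was proved by Kuhlmann
\cite{K4}, and in an analytic form over algebraically closed fields by Temkin
\cite{T2}. Ducros and Loeser \cite{DL} have given another proof of the tame case,
and Dutta and Ghosh \cite{DuG} study perfect ground fields. We know of no
published general result in transcendence degree two.

Our results fall short of the problems which motivate the subject. We prove
neither local uniformization nor the decidability of $\mathbb F_p((t))$; for their
present state see \cite{ADF,KK}. We do not know whether Theorem~\ref{th:hr} holds
for $d\ge3$, and we do not treat mixed characteristic or higher rank.

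Several ideas are borrowed. Graded reduction is used as in Temkin's work
\cite{T1}, and multiplicative tensor norms as by Berkovich \cite{Be} and Poineau
\cite{Po}. The construction of $\cG$ resembles the use of neighbourhoods of the
diagonal by Abbes and Saito \cite{AS}. The reduction of additive polynomials to
anisotropic ones goes back to Tits, see \cite{Co}, and appears for valued fields
in \cite{DK}. The contraction of pole orders in Section~\ref{sec:stab} is
Christol's argument \cite{Ch}. The tubes of Section~\ref{sec:tubes} are an
analogue, on arbitrary curves, of MacLane's key polynomials \cite{M}.

\subsection{Applications}
\mbox{}
\step{Maximal immediate extensions.}
Kaplansky \cite{Ka} proved that the maximal immediate extension is unique under
his Hypothesis~A, and that uniqueness fails in general. Taking $H=S'$ in
Theorem~\ref{th:split}(c) gives a substitute with no condition on the residue
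field or the value group.

\begin{corollary}
Any two maximal immediate extensions $S,S'$ of a split field $K$ embed over $K$ in
a valued field $L$ such that $\ell_L$ is a directed union of purely transcendental
extensions of $\ell_K$. One can take the quotient field of $S'\otimes_KS$.
\end{corollary}

\step{Model theory.}
We write $K\prec_\exists L$ if $K$ is existentially closed in $L$. Part (c) below
extends the Ax--Kochen--Ershov principle \cite[Theorem 1.5]{K2} to extensions with
transcendence defect. As usual, $vK$ is the value group and $Kv$ the residue
field.

\begin{corollary}\label{cor:ec}
Let $K$ be a complete valued field of finite $p$-degree.
\begin{enumerate}
\item[(a)] If $K\prec_\exists L$ for all immediate extensions $L$, then $K$ is
split.
\item[(b)] If $K$ is split, then $K\prec_\exists F$ for every immediate function
field of transcendence degree at most two, and for every immediate rational
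function field of transcendence degree three.
\item[(c)] Let $K$ be split and let $L|K$ be a valued function field of
transcendence defect at most two, with $vL/vK$ and $Lv|Kv$ finitely generated. If
$vK\prec_\exists vL$ and $Kv\prec_\exists Lv$, then $K\prec_\exists L$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

\subsection{Normed spaces}
Let $K$ be complete. Nonzero homogeneous elements of $\gr K$ are units, so graded
$\gr K$-modules are free. For $\lambda\ge1$, a basis $(e_i)$ of a normed $K$-space
is {\bf $\lambda$-orthogonal} if
$\|\sum a_ie_i\|\ge\lambda^{-1}\max|a_i|\,\|e_i\|$ for all $a_i\in K$. It is
{\bf orthogonal} if this holds with $\lambda=1$, that is, if the leading forms are
independent over $\gr K$. A space is {\bf cartesian} if all its finite dimensional
subspaces have orthogonal bases. Tensor products carry the norm
\[
\|z\|=\inf\bigl\{\max\|v_i\|\,\|w_i\| : z=\textstyle\sum v_i\otimes w_i\bigr\}.
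\]
We use the following standard facts, see \cite[Chapter 2]{BGR},
\cite[Section 1]{BE} and \cite{R}.
\begin{enumerate}
\item[(N1)] For $\lambda>1$, two norms on a finite dimensional space have a common
$\lambda$-orthogonal basis. Over a spherically complete field, every normed space
is cartesian.
\item[(N2)] A finite dimensional space with an orthogonal basis is cartesian, and
each subspace is the image of a projection of norm $\le1$. This does not require
completeness of $K$.
\item[(N3)] Tensor products preserve isometric embeddings, and extension of
scalars preserves $\lambda$-orthogonality. If $V$ is cartesian, then
$\gr(V\otimes_KW)=\gr V\otimes_{\gr K}\gr W$.
\item[(N4)] Let $S_0\ni1$ be a finite dimensional subspace of a valued extension
of $K$ and let $\lambda>1$. There is a linear form $\varphi$ on $S_0$ of norm
$\le\lambda$ with $\varphi(1)=1$.
\end{enumerate}
We call such a $\varphi$ a {\bf retraction}. Whenever we apply one to a factor of
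a tensor product, $S_0$ is taken large enough, and $\lambda$ is taken so close to
$1$ that the strict inequality at hand is preserved.

An extension $E'|E$ of complete fields is {\bf universal} if the norm on
$H\otimes_EE'$ is multiplicative for every valued extension $H$ of $E$. By (N3), a
tower of two universal extensions is universal.

\subsection{Unipotent groups}
A unipotent group scheme of finite type over a field $\ell$ is {\bf split} if it
has a composition series with factors $\Ga$. We need the following facts from
\cite[Chapter IV]{DG} and \cite{Co}.
\begin{enumerate}
\item[(U1)] Quotients and extensions of split groups are split. A torsor under a
split group is trivial and is isomorphic to an affine space. A smooth connected
unipotent group dominated by an affine space is split.
\item[(U2)] Every unipotent group scheme of finite type has a central series whose
factors are subgroup schemes of $\Ga$.
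\item[(U3)] A commutative unipotent group scheme of finite type embeds in some
$\Ga^n$ if and only if its Verschiebung is zero. A proper closed subgroup scheme
of $\Ga^n$ is annihilated by a nonzero additive polynomial.
\end{enumerate}
We also use the slice theorem \cite[Chapter I, \S1]{Mi} in the following form.
\begin{enumerate}
\item[(U4)] If a domain of transcendence degree one over $\ell$ admits a
nontrivial $\Ga$-action, then it is a polynomial ring in one variable over a
field.
\end{enumerate}

\subsection{Anisotropic polynomials}\label{sec:aniso}
Let $P$ be anisotropic at level $\rho$ over $K$, with the notation (\ref{eq:P}).
Put $\|u\|_P=\max_i(|u_i|/r_i)^{d_i}$. This function satisfies the ultrametric
inequality, and
\begin{equation}\label{eq:upper}
|P(u)|\le\rho\max(1,\|u\|_P),\qquad
|(P-\Phi)(u)|\le\rho\max(1,\|u\|_P^{1/p}).
\end{equation}
These estimates hold in every normed $K$-algebra. In $K$ and in its immediate
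extensions we have $|\Phi(u)|=\rho\|u\|_P$, and hence
\begin{equation}\label{eq:coerce}
|P(u)|=\rho\,\|u\|_P\quad\text{ whenever }\|u\|_P>1 .
\end{equation}
So for $\lambda>1$ the set $\{y:|a-P(y)|\le\lambda\rho\}$ is empty or a product of
balls.

It follows that spherically complete fields are split. So are complete extremal
fields, since these sets are bounded. If $K$ is tame, then $\gr K$ is perfect and
anisotropy forces $n=1$. A failure of (\ref{eq:A}) would then give a pseudo-Cauchy
sequence of algebraic type without limit, hence a proper immediate algebraic
extension \cite{Ka}. So complete tame fields are split as well.

Let $\overline P$ be the polynomial over $\gr K$ formed by the leading forms of
those terms of $P$ with $|c_{ij}|r_i^{p^j}=\rho$. Its principal part has no
nontrivial zero in $\ell_K$. To see this, clear denominators and take homogeneous
components.

\begin{lemma}\label{lem:const}
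If $\chi_1,\dots,\chi_n\in\ell_K[T_1,\dots,T_s]$ satisfy $\overline P(\chi)=0$,
then they are constant.
\end{lemma}
\begin{proof}
Fix a monomial order and take the largest monomial occurring in any
$\chi_i^{d_i}$. If it is not $1$, its coefficient in $\overline P(\chi)$ is a
value of the principal part at a nonzero vector, and so does not vanish.
\end{proof}

\section{The Galois group}

In this section $K$ is complete, $S$ is a maximal immediate extension, and
$\ell=\ell_K$. Unmarked tensor products of normed spaces are over $K$, and those
of graded modules are over $\gr K=\gr S$.

\subsection{Construction}
Since $S\otimes S\otimes S=(S\otimes S)\otimes_S(S\otimes S)$, facts (N1) and (N3)
give $\gr(S\otimes S\otimes S)=\cA\otimes\cA$. The maps
\[
a\otimes b\mapsto a\otimes1\otimes b,\qquad a\otimes b\mapsto ab,\qquad
a\otimes b\mapsto b\otimes a
\]
do not increase norms. They induce a comultiplication $\Delta$, a counit and an
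antipode on $\cA$. The two maps $\gr S\to\cA$ agree because $\gr S=\gr K$. So
$\cA$ is a commutative Hopf algebra over $\gr K$.

For a normed $K$-space $V$ we have in the same way
$\gr(V\otimes S\otimes S)=\gr(V\otimes S)\otimes\cA$. For $w=\sum v\otimes s$ write
\[
w_{12}=\textstyle\sum v\otimes s\otimes1,\qquad w_{13}=\sum v\otimes1\otimes s .
\]
The map $w\mapsto w_{13}$ makes $\gr(V\otimes S)$ an $\cA$-comodule, while
$w\mapsto w_{12}$ induces the trivial coaction. If $V$ is a normed algebra, then
$\cG$ acts by algebra automorphisms. For $V=S$ we obtain the regular
representation.

For $y\in S\setminus K$ let $\chi_y\in\cA$ be the leading form of
$y\otimes1-1\otimes y$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $w\in V\otimes S$ and $\|w_{13}-w_{12}\|<r$, then $\|w-v\otimes1\|<r$
for some $v\in V$. In particular, the invariants of $\gr(V\otimes S)$ are $\gr V$.
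\item[(b)] We have $\|y\otimes1-1\otimes y\|=\dist(y,K)$. The nonzero homogeneous
primitive elements of $\cA$ are exactly the $\chi_y$.
\item[(c)] Every quotient of finite type of $\cG$ is unipotent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply a retraction $\varphi$ to the last factor, and take
$v=(1\otimes\varphi)w$.

(b) The inequality $\le$ is clear, and $\ge$ follows from (a) with $V=S$ and
$w=1\otimes y$ after applying the same retraction, which gives $v=\varphi(y)\in K$.
Clearly $\chi_y$ is primitive. Conversely, let $\alpha\in S\otimes S$ have a
primitive leading form, so that
$\|\alpha_{13}-\alpha_{12}-\alpha_{23}\|<\|\alpha\|$. Apply a retraction to the
third factor and put $y=(1\otimes\varphi)\alpha$. We obtain
$\|y\otimes1-\alpha-1\otimes y\|<\|\alpha\|$.

(c) Let $V'\subset V\subset S$ be finite dimensional subspaces with $V=V'+Ke$ and
$e\notin V'$. Choose $u\in V'\otimes S$ such that $w=e\otimes1-u$ has least norm.
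Then the leading form of $w$ generates $\gr(V\otimes S)$ modulo
$\gr(V'\otimes S)$, and $w_{13}-w_{12}\in V'\otimes S\otimes S$. So this quotient
is a trivial comodule. Hence the regular representation is a union of finite
dimensional representations with trivial composition factors.
\end{proof}

\subsection{Proof of the equivalences in Theorem~\ref{th:split}}
A finite family of homogeneous primitive elements is {\bf independent} if no
nonzero additive polynomial over $\gr K$ vanishes on it. Two families are
{\bf equivalent} if the members of each are additive polynomials over $\gr K$ in
the members of the other.

\begin{lemma}\label{lem:free}
If $K$ is split, every finite family of homogeneous primitive elements is
equivalent to an independent one.
\end{lemma}
\begin{proof}
Let $\chi_1,\dots,\chi_n$ be an equivalent family with $n$ minimal. Its members
are nonzero, say $\chi_i=\chi_{y_i}$ of degree $r_i$. Suppose that it is not
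independent. Then it satisfies a homogeneous relation $\overline P$, of degree
$\rho$ say. Among all equivalent families of size $n$ and all such relations,
choose one for which the sum of the degrees $d_i$ of the occurring variables is
minimal. From now on we consider only those variables.

Suppose that the principal part $\sum\bar c_iY_i^{d_i}$ has a nontrivial zero
$(\alpha_i)$. We may assume that the $\alpha_i$ are homogeneous and that all
nonzero terms $\bar c_i\alpha_i^{d_i}$ have the same degree. Choose $j$ with
$\alpha_j\neq0$ and $d_j$ maximal. For $i\ne j$ with $\alpha_i\ne0$ substitute
\[
Y_i\longmapsto Y_i+\alpha_i(Y_j/\alpha_j)^{d_j/d_i}.
\]
This change of variables is homogeneous and invertible. It lowers the degree of
the relation in $Y_j$ and preserves the other degrees, contradicting minimality.

Therefore $\overline P$ lifts to a polynomial $P$ over $K$ which is anisotropic at
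level $\rho$, with radii $r_i$. The element
$P(y)\otimes1-1\otimes P(y)=P(y\otimes1-1\otimes y)$ has norm $<\rho$. By
Lemma~\ref{lem:basic}(b) there is $a\in K$ with $|a-P(y)|<\rho$. Since
$\dist(y_i,K)=r_i$, (\ref{eq:upper}) shows that
$\inf_{z\in K^n}|a-P(z)|\le\rho$. As $K$ is split, we find $z\in K^n$ with
$|P(y-z)|\le\rho$. By (\ref{eq:coerce}), $|y_i-z_i|\le r_i$. But $S|K$ is
immediate, so this implies $\dist(y_i,K)<r_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Suppose that $\cG$ has a quotient $U$ of finite type which is not split. By (U2),
after passing to a quotient we may assume that $U$ has a central subgroup scheme
$Z\subset\Ga$ with $U/Z$ split.

The commutator map of $U$ factors through $(U/Z)^2$, which is an affine space. So
the derived subgroup is smooth, connected and dominated by an affine space, and it
is split by (U1). The quotient of $U$ by it is still not split. Hence we may
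assume that $U$ is commutative. The Verschiebung $U^{(p)}\to U$ kills $Z^{(p)}$,
so its image is split. Dividing by the image, we may assume by (U3) that
$U\subset\Ga^n$.

The coordinates on $U$ are primitive elements of $\ell\otimes\cA$. By
Lemma~\ref{lem:free} they are additive polynomials over $\ell$ in an independent
family $\theta_1,\dots,\theta_s$. By (U3), this family defines a surjection
$\cG\to\Ga^s$. So $U$ is a quotient of $\Ga^s$ and is split, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}]
Put $B=\gr(H\otimes S)$, which is not the zero ring. Both $H$ and $S$ are
spherically complete, so (N3) gives
\[
B\otimes_{\gr H}B=\gr(H\otimes S\otimes S)=B\otimes\cA .
\]
Thus $\Spec(\ell_H\otimes_{\gr H}B)$ is a $\cG$-torsor over $\ell_H$. It is the
limit of the induced torsors under the quotients of finite type of $\cG$. These
are affine spaces by (U1).
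\end{proof}

Condition (c) with $H=S$ says that $\ell\otimes\cA$ is a directed union of
polynomial rings. Hence (c)$\Rightarrow$(a) is the case $E=K$ of the next lemma.

\begin{lemma}\label{lem:attain}
Assume that $\ell\otimes\cA$ is a directed union of polynomial rings over $\ell$.
Let $E|K$ be a valued extension which is cartesian over $K$. Let $P$ be
anisotropic at level $\rho$ over $E$, and let $a\in E$. Suppose that there are
finite dimensional $K$-subspaces $V_i\subset E$ such that the infimum of
$|a-P(y)|$ on $\prod V_i$ is $\le\rho$. Then $|a-P(z)|\le\rho$ for some
$z\in E^n$.
\end{lemma}
\begin{proof}
For $\lambda>1$ choose $y_\lambda\in\prod V_i$ with
$|a-P(y_\lambda)|\le\lambda\rho$. By (\ref{eq:coerce}),
$\|y_\lambda-y_\mu\|_P\le\lambda$ for $1<\mu<\lambda$. The $V_i$ have orthogonal
bases and $S$ is spherically complete. So there is $v\in\prod(V_i\otimes S)$ with
$\|v-y_\lambda\|_P\le\lambda$ for all $\lambda>1$. By (\ref{eq:upper}),
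$\|P(v)-a\|\le\rho$ in $E\otimes S$.

Write $\delta w=w_{13}-w_{12}$. The map $\delta$ vanishes on $E$ and commutes with
$P$. Hence $\|\delta v_i\|\le r_i$. Since $\gr(E\otimes S)=\gr E$, the element
$P(v)-a$ is at distance $<\rho$ from $E$, and so $\|P(\delta v)\|<\rho$. Let
$\chi_i$ be the class of $\delta v_i$ in degree $r_i$ in
\[
\gr(E\otimes S\otimes S)=\gr E\otimes\cA .
\]
Then $\overline P(\chi)=0$. By our assumption and Lemma~\ref{lem:const}, applied
over $E$, the $\chi_i$ lie in $\ell_E$. They are killed by the counit, so they are
zero. By Lemma~\ref{lem:basic}(a) there is $z\in E^n$ with $\|v-z\|_P<1$. Then
$|a-P(z)|\le\rho$ by (\ref{eq:upper}).
\end{proof}

\subsection{Consequences of splitness}
The following corollary completes the proof of Theorem~\ref{th:split}.

\begin{corollary}\label{cor:cons}
Let $K$ be split.
\begin{enumerate}
\item[(a)] The extension $S|K$ is universal and separable, and $K$ is defectless.
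\item[(b)] Let $y\in S\setminus K$. Then $\chi_y$ is transcendental over $\ell$.
If $y'$ lies in a valued extension of $K(y)$ and $|y'-y|\le\gamma\dist(y,K)$ with
$\gamma<1$, then $|h(y')-h(y)|\le\gamma|h(y)|$ for all $h\in K(X)$. If moreover
$y'\in\widehat{K(y)}$, then $K(y')$ is dense in $\widehat{K(y)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Every valued extension $H$ of $K$ embeds in a spherically complete one. So
$\gr(H\otimes S)$ is a domain by (N3) and Theorem~\ref{th:split}(c). Thus the norm
on $H\otimes S$ is multiplicative. Taking $H=K^{1/p}$ shows that $S|K$ is
separable.

If $H|K$ is finite, then $\ell\otimes\gr(H\otimes S)$ is a field of degree $[H:K]$
over $\ell$. The coaction maps it into a polynomial ring over this field, where
all algebraic elements are constant. So the coaction is trivial, and $\gr H$ has
rank $[H:K]$ by Lemma~\ref{lem:basic}(a).

(b) The element $\chi_y$ is nonzero and killed by the counit. It is therefore a
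nonconstant element of a polynomial ring over $\ell$. Hence the powers of
$y\otimes1-1\otimes y$ are orthogonal over $1\otimes S$. Expanding $h(y)\otimes1$
in these powers, we find for $h\in K[X]$ that
\[
|h(y)|=\max_i|h_i(y)|\dist(y,K)^i,
\]
where the $h_i$ are the Hasse derivatives of $h$. This gives the estimate for
polynomials, and then for their quotients. The last assertion follows by
successive approximation.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $K$ be split, and let $R$ be a $K$-algebra with multiplicative norm whose
quotient field is a function field of transcendence degree $n$. Suppose that
$A=\ell\otimes\gr(R\otimes S)$ has transcendence degree $n$ over $\ell$. Then the
quotient field of $A$ is finitely generated, and $\cG$ acts on $A$ through a split
group $U$ of finite type which acts faithfully. In particular, if $\cG$ acts
nontrivially, then $A$ admits a nontrivial $\Ga$-action.
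\end{lemma}
\begin{proof}
Lift $n$ algebraically independent homogeneous elements to $R\otimes S$. The
quotient field of $R\otimes S$ is finite over the field they generate over $S$. So
the first assertion follows from the fundamental inequality. Choose a
subcomodule of finite rank of $\gr(R\otimes S)$ which generates the quotient field
of $A$, and let $U$ be the image of $\cG$ in the corresponding general linear
group. The kernel of $\cG\to U$ acts trivially on the domain $A$, and $U$ is split
by Theorem~\ref{th:split}.
\end{proof}

\section{Proof of the Second Stability Theorem}\label{sec:stab}

A {\bf Gauss extension} of $K$ is a field $K(t)$ in which the powers of $t$ are
orthogonal over $K$.

\step{Reduction to Gauss extensions.}
By \cite[Lemma 2.5]{K2}, a function field without transcendence defect is a finite
extension of a tower of Gauss extensions. Finiteness of the $p$-degree is
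preserved in each step. A finite extension of a split field is cartesian, because
the ground field is defectless. So it is split by Lemma~\ref{lem:attain}. It
remains to prove the following proposition.

\begin{proposition}
If $K$ is split of finite $p$-degree and $E=K(t)$ is a Gauss extension, then
$\widehat E$ is split.
\end{proposition}
\begin{proof}
Take $P,\rho,a$ over $\widehat E$ with $\inf|a-P(y)|\le\rho$. All $y$ with
$|a-P(y)|\le2\rho$ lie in a fixed bounded set, by (\ref{eq:coerce}). After a small
perturbation of $a$ and the coefficients of $P$, we may therefore assume that
these lie in $E$. The infimum can be taken over $E^n$. The field $E$ is cartesian
over $K$ by (N2), since each finite dimensional subspace is a multiple of a space
of polynomials. By Lemma~\ref{lem:attain}, it suffices to find finite dimensional
subspaces on which the infimum is still $\le\rho$.

\smallskip\noindent
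{\it A left inverse of $\Phi$.}
Let $q=\max d_i$. Since $K$ is defectless of finite $p$-degree, it has a finite
orthogonal basis $(b_m)$ over $K^q$. The elements $b_mt^j$ with $0\le j<q$ form an
orthogonal basis of $E$ over $E^q$. The image of $\Phi$ is the $E^q$-subspace
$\bigoplus c_iE^{d_i}$. By (N2) there is an $E^q$-linear projection onto it of
norm $\le1$. Composing with $\Phi^{-1}$, we get an additive map
$\Lambda=(\Lambda_i):E\to E^n$ with
\begin{equation}\label{eq:Lambda}
\Lambda\circ\Phi=\mathrm{id},\qquad \|\Lambda(u)\|_P\le|u|/\rho ,
\end{equation}
and the maps $u\mapsto\Lambda_i(u)^{d_i}$ are $E^q$-linear.

\smallskip\noindent
{\it Bounding poles.}
For $0\ne f\in K[t]$ and $N\in\mathbb N$ put
\[
A_N=\{g/f^N: g\in K[t],\ \deg g\le N(\deg f+1)\}.
\]
These are increasing finite dimensional $K$-spaces with
$A_NA_M\subset A_{N+M}$. If $y\in E$ and $y^d\in A_{dN}$, then $y\in A_N$. Choose
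$f$ and $C$ such that $A_C$ contains $a$, all $c_{ij}$ and all
$\Lambda_i(b_mt^j)^{d_i}$. If $q$ divides $M$, every element of $A_M$ is a
combination of the $b_mt^j$ with coefficients in $A_M\cap E^q$. Hence
$\Lambda_i(u)^{d_i}\in A_{M+C}$ for $u\in A_M$.

Let $N$ be a large multiple of $pq$, and put $V=\prod_iA_{N/d_i}$. The polynomial
$L=P-\Phi$ maps $V$ into $A_{N/p+C}$. If $N/p+2C+q\le N$, it follows that the map
$v\mapsto\Lambda(a-L(v))$ sends $V$ into itself. Define $v_0=0$ and
$v_{k+1}=\Lambda(a-L(v_k))\in V$.

\smallskip\noindent
{\it Contraction.}
Take $\lambda>1$ and $z\in E^n$ with $|a-P(z)|\le\lambda\rho$. Then
\[
z-v_{k+1}=\Lambda(P(z)-a)-\Lambda(L(z-v_k)).
\]
By (\ref{eq:upper}) and (\ref{eq:Lambda}),
\[
\|z-v_{k+1}\|_P\le\max\bigl(\lambda,\|z-v_k\|_P^{1/p}\bigr).
\]
So $\|z-v_k\|_P\le\lambda$ for large $k$, and then $|a-P(v_k)|\le\lambda\rho$.
Thus the infimum on $V$ is $\le\rho$, as required.
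\end{proof}

\section{Tubes on curves}\label{sec:tubes}

In this section $E$ is an arbitrary complete, nontrivially valued field and
$\cC=\Spec R$ is a smooth connected affine curve over $E$. We fix a point $x$ of
the Berkovich space of $\cC$ whose completed residue field $\mathcal H(x)$
satisfies $\trdeg\ell_{\mathcal H(x)}|\ell_E=0$. It may be a closed point of
$\cC$.

\subsection{Discs and tubes}
Lift $x$ to the completed algebraic closure of $E$. The lift has type $1$ or $4$.
By semistable reduction \cite{Be,BPR}, it lies in an open disc whose Galois
conjugates are equal or disjoint, namely a component of the complement of a Galois
stable skeleton. Let $\varrho\ge0$ be its radius in this disc. For $r>\varrho$
close to $\varrho$, let $B_r$ be the closed subdisc of radius $r$ containing it.
The disc $B_r$ has a finite number $\nu(r)$ of conjugates, and they are disjoint.

We say that a closed point of $\cC$ lies in $B_r$ if one of its geometric points
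does, and we let $n(r)$ be the least degree of such a point. For $0\neq g\in R$,
let $\|g\|_r$ be the supremum of $|g|$ on $B_r$, and let $z_r(g)$ be the number of
zeros in $B_r$, counted with multiplicity. The part of the divisor of $g$ lying in
$B_r$ has degree $\nu(r)z_r(g)$. The norms $\|\ \|_r$ are multiplicative and
decrease to $x$ as $r$ decreases to $\varrho$. For $r<r'$ we have
\begin{equation}\label{eq:growth}
(r'/r)^{z_r(g)}\le\|g\|_{r'}/\|g\|_r\le(r'/r)^{z_{r'}(g)}.
\end{equation}
If a rational function $g$ has neither zeros nor poles in $B_{r'}$, then
\begin{equation}\label{eq:unit}
|g(z)-g(z')|\le(r/r')\,|g(z)|\qquad\text{for all points }z,z'\text{ of }B_r .
\end{equation}

Fix an effective divisor $D$ of degree $e>0$ at infinity on the regular projective
model of $\cC$. By Riemann's inequality there is a constant $g_0\ge 0$ such that
the space $H^0(kD)\subset R$ has dimension $\ge ke-g_0$ for all $k\ge0$. Its
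nonzero elements have at most $ke$ zeros.

A {\bf tube} consists of radii $\varrho<r<r'$, a subspace $V\subset R$ of finite
dimension $N\ge1$ and an element $0\neq Q\in R$, such that
\begin{enumerate}
\item[(T1)] no nonzero element of $V$ has a zero in $B_{r'}$;
\item[(T2)] $z_r(Q)>0$ and $\nu(r')z_{r'}(Q)<2N$.
\end{enumerate}
We say that $x$ {\bf has tubes} if there are tubes with $r'$ arbitrarily close to
$\varrho$. Condition (T2) is preserved when $Q$ is changed by an element $g$ with
$\|g\|_{r'}<\|Q\|_r$.

\begin{lemma}\label{lem:tube}
Given a tube, the part of the divisor of $Q$ lying in $B_{r'}$ is a single closed
point $b$ of multiplicity one, and $b$ lies in $B_r$. Every nonzero element of
$E(b)$ is the value at $b$ of a quotient of two elements of $V$.
\end{lemma}
\begin{proof}
By (T1), $V$ injects into the residue field of each closed point in $B_{r'}$. So
all these points have degree $\ge N$, and the first assertion follows from (T2).
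Since $[E(b):E]<2N$, the image $V(b)$ meets $\alpha V(b)$ nontrivially for every
$\alpha\in E(b)^\times$.
\end{proof}

\begin{lemma}\label{lem:easy}
The point $x$ has tubes in each of the following cases:
\begin{enumerate}
\item[(a)] $x$ is a closed point;
\item[(b)] $\cC$ is open in the affine line;
\item[(c)] $n(r)$ is unbounded as $r$ decreases to $\varrho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V$ be spanned by lifts of a $2$-orthogonal basis of $E(x)$, and let $Q$
be a uniformizer at $x$. Both conditions hold on small discs.

In the other cases, note that $n(r)$ is a monotone function with integer values.
So there are $r<r'$ arbitrarily close to $\varrho$ with $n(r)=n(r')=n$. Take a
closed point $b$ of degree $n$ in $B_r$.

(b) Let $V$ consist of the polynomials of degree $<n$, and let $Q$ be the minimal
polynomial of $b$.

(c) We may assume that $n>3(e+g_0)$. Let $V=H^0(kD)$, with $k$ maximal such that
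$ke<n$. Then (T1) holds and $N\ge n-e-g_0$. Let $k'$ be minimal with
$k'e>n+g_0$, and take $0\ne Q\in H^0(k'D)$ vanishing at $b$. It has at most
$n+g_0+e<2N$ zeros.
\end{proof}

\subsection{Tubes from actions of the additive group}

\begin{proposition}\label{prop:Ga}
Suppose that $x$ is not a closed point. Let $E'|E$ be a universal extension with
$E'$ spherically complete. Equip $R$ with the norm $x$, and put
\[
A=\ell_{E'}\otimes_{\gr E'}\gr(R\otimes_EE').
\]
If $A$ is algebraic over $\ell_{E'}$, or if it admits a nontrivial $\Ga$-action
over $\ell_{E'}$, then $x$ has tubes.
\end{proposition}
\begin{proof}
Let $\Omega$ be a maximal immediate extension of the algebraic closure of $E'$,
and regard the discs $B_r$ over $\Omega$. Their intersection $Z$ is a closed disc
of radius $\varrho$. Choose a coordinate $T$ centred in $Z$, and put
$R'=R\otimes_EE'$.

\smallskip\noindent
{\it Identification of the norms.}
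Let $E_r|E$ be the finite separable extension corresponding to the stabilizer of
$B_r$. By universality, $E_r\otimes_EE'$ is a field. So the conjugates of $B_r$
are still conjugate over $E'$. The tensor norm on $R'$ induced by $\|\ \|_r$ is
multiplicative. It is therefore a point of $\cC_{E'}$, and it lies in the image of
$B_r$. On the other hand it dominates the supremum norm on $B_r$. Hence the two
are equal. In the same way, the tensor norm induced by $x$ is the supremum norm
on $Z$.

Thus the leading form of $g\in R'$ is a polynomial in $T$ over $\gr\Omega$. Its
degree in $T$ is the number of zeros of $g$ in $Z$. Elements of degree zero are
algebraic over $\ell_{E'}$, and the others are transcendental. We shall use the
following observation. Let $g_1,\dots,g_N\in R'$ be orthogonal, with no zeros in
$Z$. For $r$ close to $\varrho$ they have no zeros in $B_r$, and their leading
forms on $B_r$ are the same independent constants. So no nonzero $E'$-linear
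combination of them has a zero in $B_r$.

\smallskip\noindent
{\it The algebraic case.}
If $A$ is algebraic, apply the observation to an orthogonal basis of
$V\otimes_EE'$, for any finite dimensional $V\subset R$. It gives
$n(r)\ge\dim V$ for $r$ close to $\varrho$. So Lemma~\ref{lem:easy}(c) applies.

\smallskip\noindent
{\it Functions over $E'$.}
Now let $A$ be transcendental and admit a nontrivial $\Ga$-action. By (U4) it is a
polynomial ring over the field of its elements of degree zero. This field has
finite degree $N$ over $\ell_{E'}$, by the fundamental inequality. Let $m>0$ be
the degree in $T$ of a generator. The elements of $A$ of degree $\le j$ form a
space of dimension $N(\lfloor j/m\rfloor+1)$. An orthogonal basis of
$H^0(kD)\otimes_EE'$ has at least $ke-g_0$ members, and each has at most
$ke/\nu(r)$ zeros in $Z$. Letting $k\to\infty$, we obtain
\begin{equation}\label{eq:nu}
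\nu(r)\,m\le N\qquad\text{for all }r .
\end{equation}
Choose orthogonal $g_1,\dots,g_N\in R'$ without zeros in $Z$, and $Q'\in R'$ with
exactly $m$ zeros in $Z$. Take $r'>\varrho$ so close to $\varrho$ that these
functions have no further zeros in $B_{r'}$. For $\varrho<r\le r'$, the $2N$
functions $g_j$ and $g_jQ'$ are orthogonal for $\|\ \|_r$. Fix $r<r'$ and write
$\tau(g)=\|g\|_{r'}/\|g\|_r$. Then $\tau=1$ on the span of the $g_j$, and
$\tau\le(r'/r)^m$ on the span of all $2N$ functions.

\smallskip\noindent
{\it Descent to $E$.}
Choose $r<s<s'<r'$ with $(r'/s')^2>r'/r$, and then $\lambda>1$ with
\[
\lambda^2<r'/s',\qquad\lambda^2(r'/r)^m<(r'/s')^{2m}.
\]
Let $V_1\subset R$ be a finite dimensional subspace such that $V_1\otimes_EE'$
contains the $g_j$ and the $g_jQ'$. By (N1) it has a basis $e_1,e_2,\dots$ which
is $\lambda$-orthogonal for both $\|\ \|_r$ and $\|\ \|_{r'}$. Order it so that
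$\tau(e_j)$ is nondecreasing.

Every $j$-dimensional subspace of $V_1\otimes_EE'$ meets the span of
$e_j,e_{j+1},\dots$ nontrivially, and there $\tau\ge\tau(e_j)/\lambda$. Hence
$\tau(e_N)\le\lambda$ and $\tau(e_{N+1})\le\lambda(r'/r)^m$. Let $V$ be the
$E$-span of $e_1,\dots,e_N$, and let $V^+=V+Ee_{N+1}$. Then $\tau\le\lambda^2$ on
$V$ and $\tau\le\lambda^2(r'/r)^m$ on $V^+$. By (\ref{eq:growth}), nonzero
elements of $V$ have no zeros in $B_{s'}$, and nonzero elements of $V^+$ have
fewer than $2m$.

Some nonzero $Q\in V^+$ has a zero in $B_s$. Otherwise $\|\ \|_r$ and $\|\ \|_s$
would agree on $V^+$, hence on $V^+\otimes_EE'$. But this space has dimension
$N+1$, so an orthogonal basis of it contains an element with a zero in $Z$, which
contradicts (\ref{eq:growth}). In view of (\ref{eq:nu}), the data $s,s',V,Q$ form
a tube.
\end{proof}

\section{Proof of the Henselian Rationality Theorem}\label{sec:hr}

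Let $K$ be split of finite $p$-degree and let $F|K$ be an immediate function
field. Choose a maximal immediate extension $S$ of $F$, and put $\ell=\ell_K$. By
Corollary~\ref{cor:cons}, $F|K$ is separable. If $F\neq K$, then it is
transcendental and the valuation of $K$ is nontrivial. We assume that this is the
case.

Suppose that $F_1$ is an intermediate field with $F|F_1$ separable of
transcendence degree one. Take a smooth affine model $\Spec R_0$ of $F$ over
$F_1$, and put $E=\widehat{F_1}$. The valuation of $F$ defines a point $x$ on a
connected component $\cC=\Spec R$ of $\Spec(R_0\otimes_{F_1}E)$, with
$\mathcal H(x)=\widehat F$. We say that $F|F_1$ {\bf has tubes} if $x$ does. The
ring $R_0$ is dense in $R$ for each $\|\ \|_r$. So in any tube we can arrange that
$Q\in R_0$ and $dQ\ne0$ in $\Omega_{F|K}$.

\begin{lemma}\label{lem:dense}
Take such a tube, and let $b$ be the zero of $Q$ in $B_r$.
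\begin{enumerate}
\item[(a)] $E(b)$ is the completion of a finite extension $F_1(b)$ of $F_1$, and
it is immediate over $K$.
\item[(b)] Let $r<s\le r'$. Let $F_2\subset F$ be a subfield whose nonzero
elements have neither zeros nor poles in $B_s$, and whose image in $E(b)$ is
dense. Then $F_2(Q)$ is dense in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $Q\in R_0$, the point $b$ lies over a closed point of $\Spec R_0$. Let
$F_1(b)$ be its residue field. By Lemma~\ref{lem:tube}, every element of
$E(b)^\times$ has the form $g(b)$ with $g$ a unit on $B_{r'}$. By (\ref{eq:unit}),
$g(b)$ has the same leading form as $g(x)$, and this lies in $\gr K$.

(b) Let $\cO$ be the ring of rational functions on $\cC$ without poles in $B_s$,
and take $0\ne g\in\cO$. Choose $h\in F_2$ with $h(b)$ very close to $g(b)$. By
Lemma~\ref{lem:tube}, choose $u$, zero or a unit of $\cO$, with
$u(b)=g(b)-h(b)$. Then
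\[
g=h+u+Qg_1,\qquad g_1\in\cO .
\]
Here $\|u\|_s=|u(b)|$ is as small as we please and $\|h\|_s=|h(b)|\le\|g\|_s$. So
$\|Qg_1\|_s\le\|g\|_s$. Repeating this $k$ times, we write $g$ as the sum of an
element of $F_2[Q]$, an arbitrarily small error, and a term $Q^kg_k$ with
$\|Q^kg_k\|_s\le\|g\|_s$. By (\ref{eq:growth}),
$\|Q^kg_k\|_r\le(r/s)^k\|g\|_s$, which tends to zero. The seminorm $x$ is bounded
by $\|\ \|_r$, and $R_0\subset\cO$. The assertion follows.
\end{proof}

By Krasner's Lemma, a finite separable extension contained in the completion of a
valued field is contained in its henselization. So it is enough to find a
separating transcendence basis of $F|K$ which generates a dense subfield.

\step{Transcendence degree one.}
Take $F_1=K$. The extension $S|K$ is universal. The invariants of
$\gr(R\otimes S)$ are $\gr R=\gr K$, while $\gr(R\otimes S)$ has infinite rank. So
$\cG$ acts nontrivially. By Lemma~\ref{lem:finite} and
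Proposition~\ref{prop:Ga}, $F|K$ has tubes. The finite extension $K(b)|K$ is
immediate and $K$ is defectless, so $K(b)=K$. By Lemma~\ref{lem:dense}(b), $K(Q)$
is dense in $F$. Since $dQ\ne0$, we obtain $F^h=K(Q)^h$.

\step{Transcendence degree two: choice of a fibration.}
Put $B=\ell\otimes\gr(F\otimes_KS)$. This is a $\cG$-stable subalgebra of
$\ell\otimes\cA$, of transcendence degree at most two. It contains $\chi_t$ for
every $t\in F\setminus K$.

\begin{lemma}\label{lem:choice}
If $\trdeg B|\ell=2$, then there are $t\in F$ with $dt\ne0$ and a nontrivial
$\Ga$-action on $B$ which fixes $\chi_t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, $\cG$ acts through a split group $U$ which acts
faithfully. Its coordinate ring $\cO(U)\subset\ell\otimes\cA$ is generated by the
matrix coefficients of a graded subcomodule. Applying the counit to
$\Delta B\subset B\otimes\cO(U)$, we see that $B\subset\cO(U)$. So every $\chi_t$
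is a homomorphism $U\to\Ga$.

If $U$ is not commutative, its derived subgroup is split and nontrivial. If $U$ is
commutative with nonzero Verschiebung, the same holds for the image of the
Verschiebung. In both cases we obtain a subgroup $\Ga\subset U$ which is killed by
all homomorphisms to $\Ga$. Then any $t$ with $dt\ne0$ will do.

Otherwise, by (U3) and Lemma~\ref{lem:free},
$\cO(U)=\ell[\theta_1,\dots,\theta_m]$ for an independent family of homogeneous
primitive elements, and $m\ge2$. As $U$ is commutative,
$\Delta B\subset B\otimes B$. So $B$ contains all matrix coefficients, and
$B=\cO(U)$. Write $\theta_1=\chi_y$ with $y\in S$. There is $w\in F\otimes S$ with
\[
\|w-(y\otimes1-1\otimes y)\|<\dist(y,K).
\]
Applying a retraction to the second factor gives $t\in F$ with
$|t-y|<\dist(y,K)$. Thus $\chi_t=\theta_1$. After a small perturbation of $t$ we
also have $dt\ne0$. Translation of the coordinate $\theta_2$ is the required
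action.
\end{proof}

If $\trdeg B|\ell=2$, we choose $t$ as in the lemma. If not, we choose any
$t\in F$ with $dt\ne0$. Put $F_1=K(t)$.

\step{Transcendence degree two: existence of tubes.}
By Lemma~\ref{lem:easy}(a) we may assume that $x$ is not a closed point of $\cC$.
Let $E_1$ be the completed quotient field of $E\otimes_KS$. By
Corollary~\ref{cor:cons}(b), it is the completion of the Gauss extension of $S$
generated by $t\otimes1-1\otimes t$, and $\ell_{E_1}=\ell(\chi_t)$. Hence
\emph{$E_1$ is split, by the Second Stability Theorem}. Let $E'$ be a maximal
immediate extension of $E_1$.

For a valued extension $H$ of $E$, the algebra $H\otimes_EE_1$ contains a dense
localization of $H\otimes_KS$, whose norm is multiplicative. So $E_1|E$ is
universal. The extension $E'|E_1$ is universal by Corollary~\ref{cor:cons}(a), and
therefore so is $E'|E$. Let $A$ be as in Proposition~\ref{prop:Ga}. If $A$ is
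algebraic over $\ell_{E'}=\ell_{E_1}$, then $x$ has tubes. So assume that it is
not.

The Galois group of $E'|E_1$ acts on $A$. If this action is nontrivial, then $A$
admits a nontrivial $\Ga$-action by Lemma~\ref{lem:finite}. If it is trivial, then
Lemma~\ref{lem:basic}(a) gives
\[
A=\ell_{E_1}\otimes_{\gr E_1}\gr(R\otimes_EE_1)
=\ell(\chi_t)\otimes_{\ell[\chi_t]}B .
\]
For the second equality we use the dense localization just mentioned, together
with $\gr(R_0\otimes_KS)=\gr(F\otimes_KS)$. The latter holds because the leading
forms of the elements of $R_0\otimes1$ lie in $\gr K$ and are units. In this case
$\trdeg B|\ell=2$, and the action from Lemma~\ref{lem:choice} extends to a
nontrivial $\Ga$-action on $A$ over $\ell(\chi_t)$. In both cases,
Proposition~\ref{prop:Ga} shows that $F|F_1$ has tubes.

\step{Transcendence degree two: conclusion.}
Take a tube with $Q\in R_0$ and $dQ\ne0$, and fix $r<s<r'$. The field $F_1(b)$ is
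an immediate function field of transcendence degree one over $K$. By the case
already proved, $E(b)=\widehat{K(w)}$ for some $w$. Subtracting an element of $K$,
we may assume that
\begin{equation}\label{eq:w}
(s/r')\,|w|<\dist(w,K).
\end{equation}
By Lemma~\ref{lem:tube}, $w=W(b)$ for a rational function $W$ which is a unit on
$B_{r'}$. By Corollary~\ref{cor:cons}(b), both properties of $w$ survive small
perturbations. So we may arrange that $W\in F$ and $dW\wedge dQ\ne0$.

By (\ref{eq:unit}) and (\ref{eq:w}), $|W(z)-w|<\dist(w,K)$ for all points $z$ of
$B_s$. By Corollary~\ref{cor:cons}(b), the nonzero elements of $K(W)$ have neither
zeros nor poles in $B_s$. Lemma~\ref{lem:dense}(b), applied to $F_2=K(W)$, shows
that $K(W,Q)$ is dense in $F$. Since $F|K(W,Q)$ is separable, $F^h=K(W,Q)^h$. This
proves Theorem~\ref{th:hr}. \qed

\section{Proof of Corollary~\ref{cor:ec}}

(a) Suppose that $\inf|a-P(y)|\le\rho$, with $P$ anisotropic at level $\rho$. By
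(\ref{eq:coerce}) and spherical completeness, there is $y\in S^n$ with
$|a-P(y)|\le\rho$. Choose $c\in K$ with $|c|=|a-P(y)|$. The existential sentence
$\exists Y\,(|a-P(Y)|\le|c|)$ holds in $S$, hence in $K$.

(b) An existential sentence true in $F$ is a consequence of the polynomial
relations among finitely many nonzero elements $g_j\in F$, together with their
absolute values. In each of the stated cases there is a subfield $F_1$ such that
$F|F_1$ has tubes, for any model $R_0$. This was shown in Section~\ref{sec:hr} for
transcendence degree at most two, and it is Lemma~\ref{lem:easy}(b) for a rational
function field. Choose $R_0$ to contain all $g_j^{\pm1}$. Then the $g_j$ are units
on the discs $B_r$, so $|g_j(b)|=|g_j|$. Hence the sentence holds in $F_1(b)$. By
Lemma~\ref{lem:dense}(a), this is an immediate function field whose transcendence
degree is one less. We conclude by induction.

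(c) The hypotheses imply that $vL/vK$ is free and that $Lv|Kv$ is separably
generated. Lift a basis of $vL/vK$ and a separating transcendence basis of $Lv|Kv$
to $L$. By Hensel's Lemma, lift to $L^h$ a primitive element of the remaining
separable residue field extension. These elements generate a function field
$F_0|K$ without transcendence defect, with $\gr F_0=\gr L$.

By \cite[Theorem 1.5]{K2} we have $K\prec_\exists F_0^h$. The field $F_0^h$ is
henselian and defectless by \cite[Theorem 1.1]{K2}, so it is existentially closed
in its completion $\widehat{F_0}$ \cite[Section 5]{K3}. By Theorem~\ref{th:stab},
$\widehat{F_0}$ is split of finite $p$-degree. The compositum $L.\widehat{F_0}$
inside $\widehat L$ is an immediate function field of transcendence degree at most
two over it. By (b),
\[
K\prec_\exists F_0^h\prec_\exists\widehat{F_0}\prec_\exists L.\widehat{F_0},
\]
and therefore $K\prec_\exists L$. \qed

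\end{document}
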